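\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\e}{\varepsilon}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\triangleright}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathsf{YD}}
\newcommand{\cten}{\,\square_H\,}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\HH}{HH}
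\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\title[A Hochschild--Kostant--Rosenberg theorem]{Nichols Algebras and a Hochschild--Kostant--Rosenberg Theorem for Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nichols algebras, quantum flag manifolds, quantum principal bundles, braided Hochschild homology, noncommutative geometry}
\subjclass[2020]{16E40, 16T05, 17B37, 46L87, 58B32}

\begin{document}

\begin{abstract}
We compute the Hochschild homology of every quantum flag manifold, regarded as an algebra in the category of Yetter--Drinfeld modules. The tangent cone is shown to be a Nichols algebra, and the homology is the sum of the vector bundles of the Bernstein--Gelfand--Gelfand double complex. For the irreducible quantum flag manifolds, the entire Heckenberger--Kolb de Rham complex is a universal braided commutative differential graded algebra. For $q>0$ it is isomorphic to the Hochschild homology, by a map taking Connes' operator to the exterior derivative. This Hochschild--Kostant--Rosenberg property holds for no other quantum flag manifold.
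\end{abstract}

\maketitle

\section{Introduction}

The differential forms on a smooth affine variety can be produced in two quite different ways: as the exterior algebra of the K\"ahler differentials, or as the Hochschild homology of the coordinate ring. The theorem of Hochschild, Kostant, and Rosenberg~\cite{HKR} says that the two constructions agree. Under this identification Connes' operator becomes the exterior derivative~\cite{Loday}. Each construction has a noncommutative descendant. The first leads to Woronowicz's covariant calculi~\cite{Wor}, and the second to Connes' cyclic theory~\cite{Connes}. For quantum groups and their homogeneous spaces, the two theories have given very different answers.

On the side of calculi, the central examples are the de Rham complexes of the irreducible quantum flag manifolds, discovered by Heckenberger and Kolb~\cite{HK,HKdR}. They have classical dimension, and carry a bigrading by holomorphic and anti-holomorphic degree. Krutov, \'O Buachalla, and Strung~\cite{KOS} asked whether they are governed by a braiding, as bicovariant calculi are. Using a quantum principal bundle, they presented the holomorphic and anti-holomorphic subcomplexes of the quantum Grassmannians as Nichols algebras. They conjectured an extension to the other irreducible flags, and posed the problem of describing the full double complex. Recently Tanisaki~\cite{Tanisaki} reconstructed the anti-holomorphic subcomplex, in all types, from the quadratic dual of the quantised nilradical.

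On the homological side, the outcome looks nothing like a space of forms. Already for the Podle\'s sphere, Hochschild homology vanishes above degree one~\cite{MNW}, an instance of the dimension drop studied in~\cite{FT}. Twisting by the modular automorphism restores the top degree~\cite{Hadfield,Kraehmer}, and gives classes resembling K\"ahler forms~\cite{Matassa}, but it does not restore the modules of forms. Another variant, for algebras in a braided category, is due to Baez~\cite{Baez} and to Akrami and Majid~\cite{AM}. It was studied for the braided line, the braided plane, and braided $SL_2$ by Hadfield and Kr\"ahmer~\cite{HaKr}.

In this paper we show that the two theories meet in the category of Yetter--Drinfeld modules. The base $B$ of a homogeneous quantum principal bundle is a commutative algebra in this category. It therefore has both a de Rham complex and a Hochschild complex, and the classical formula defines a map between them. For an irreducible quantum flag manifold, we prove that the first is the Heckenberger--Kolb complex, and that for $q>0$ the map is a quasi-isomorphism. Thus the whole Dolbeault double complex, in every Lie type, can be read off from one canonical braiding~$\sigma$. The Nichols algebra of $\sigma$ is the tangent cone of~$B$, and the exterior algebra appears as its homology. To our knowledge, the modules of forms of a quantum flag manifold have not previously been obtained as Hochschild homology, even for the Podle\'s sphere.

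Several ingredients come from earlier work. Forms on braided commutative algebras, and their relation to Hochschild homology, go back to Baez~\cite{BaezR,Baez}; see~\cite{Weber} for the triangular case. The commutativity of $B$ is well known~\cite{NY}, as is the induction of Yetter--Drinfeld modules~\cite{NV}. Commutation rules given by an $R$-matrix define the calculi of~\cite{SV} on the big cell, and covariance under the Drinfeld double is central to~\cite{VY}. Our reduction to a Tor group follows the pattern of~\cite{FT,Kraehmer,HaKr}. We compute this group by localising to the big cell, as in~\cite{DCL,Joseph}, and applying the quantum Bernstein--Gelfand--Gelfand resolution of~\cite{HKBGG}.

\subsection{Summary of Results}

In \S\ref{sec:pre} we collect preliminaries on Nichols algebras, quantum homogeneous spaces, differential calculi, and braided Hochschild homology $\HH_\bullet$.

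In \S\ref{sec:general} we work with any homogeneous quantum principal bundle having a cosemisimple structure Hopf algebra~$H$. We show that $V:=B^+/(B^+)^2$ is a Yetter--Drinfeld module over $H$, and construct the de Rham complex $\Omega^\bullet$ and the comparison map
\[
\mu_n\colon B^{\otimes(n+1)}\to\Omega^n,\qquad f_0\otimes\dots\otimes f_n\mapsto \frac1{n!}\,f_0\,\exd f_1\wedge\dots\wedge\exd f_n .
\]

In \S\ref{sec:flags} we specialise to $A=\cO_q(G)$, $H=\cO_q(L_S)$, and $B=\cO_q(G/L_S)$, where $q$ is not a root of unity. Let $W^S$ be the set of shortest representatives for $W_S\backslash W$, and $M(\lambda)$ the simple $U_q(\mathfrak l_S)$-module of highest weight~$\lambda$.

\begin{thm}\label{th:all}
Let $B$ be any quantum flag manifold, of complex dimension~$m$.
\begin{enumerate}
\item[(a)] The tangent cone $\bigoplus_n (B^+)^n/(B^+)^{n+1}$ is the Nichols algebra $\fB(V,\sigma)$.
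\item[(b)] As covariant left $B$-modules,
\[
\HH_n(B)\simeq A\cten\Tor_n^{\fB(V,\sigma)}(\bC,\bC)\simeq
\bigoplus_{\substack{w,w'\in W^S\\ \ell(w)+\ell(w')=n}} A\cten\big(M(w\cdot0)^*\otimes M(w'\cdot0)\big).
\]
In particular, $\HH_{2m}(B)\simeq B$, and $\HH_n(B)=0$ for $n>2m$.
\end{enumerate}
\end{thm}

In \S\ref{sec:irr} we turn to the irreducible case and prove the principal result.

\begin{thm}\label{th:HKR}
Let $B$ be a quantum flag manifold.
\begin{enumerate}
\item[(a)] If $B$ is irreducible, then its Heckenberger--Kolb de Rham complex is
\[
\Omega^\bullet=A\cten\big(\mathcal T(V)/\langle\im(\id+\sigma)\rangle\big).
\]
It is the universal commutative dg-algebra on $B$ in the category $\YD{A}$.
\item[(b)] If $B$ is irreducible and $q>0$, then $\mu$ induces isomorphisms
\[
\HH_n(B)\simeq\Omega^n,\qquad\text{for all } n\geq0,
\]
and $\mu\circ\cB=\exd\circ\mu$, where $\cB$ is Connes' operator.
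\item[(c)] If $B$ is not irreducible, then $\mu$ vanishes on $\HH_{2m}(B)\neq0$.
\end{enumerate}
\end{thm}

Along the way we obtain canonical Yetter--Drinfeld structures on the holomorphic and anti-holomorphic cotangent spaces, as asked for in \cite[Conjecture~5.1]{KOS}. We do not prove \cite[Conjecture~5.2]{KOS} as stated. Part~(a) takes its place, with the image of $\id+\sigma$ replacing the kernel of a symmetriser. For the quantum Grassmannians we also show that the full double complex is itself a Nichols algebra (Corollary~\ref{cor:Gr}). We leave open whether (b) holds for every complex $q$ that is not a root of unity, and whether Connes' operator gives rise to the Bernstein--Gelfand--Gelfand differentials in the non-irreducible case.

\section{Preliminaries}\label{sec:pre}

We work over $\bC$, and all Hopf algebras have bijective antipode. We use Sweedler notation, and write $D^+$ for the augmentation ideal of an augmented algebra $D$, and $f^+:=f-\e(f)1$. The groups $\Tor^D_\bullet(\bC,\bC)$ are abbreviated to $\Tor_\bullet^D$.

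\subsection{Yetter--Drinfeld modules and Nichols algebras}

We denote by $\YD{H}$ the category of left Yetter--Drinfeld modules over a Hopf algebra $H$, with braiding
\[
\sigma(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}.
\]
For the Hopf algebra $A$ we write $\tr$ for the action and $c$ for the braiding. A graded algebra in such a category is \emph{commutative} if composing its multiplication with the braiding changes it by the sign $(-1)^{pr}$ in bidegree $(p,r)$. An ungraded algebra is placed in degree zero. The differential of a dg-algebra is required to be a morphism of the category.

The \emph{Nichols algebra} $\fB(V,\sigma)$ of a braided vector space is the quotient of the tensor algebra $\mathcal T(V)$ by the kernels of the braided symmetrisers. Its relations of degree two are $\ker(\id+\sigma)$. We use two standard facts~\cite{AS,Radford}. First, let $R$ be a connected graded Hopf algebra in $\YD H$ generated by $R_1=V$. Then $R$ surjects onto $\fB(V)$, and is equal to it if all its primitive elements lie in $V$. Second, if a graded Hopf algebra has degree zero part $H$, then its right $H$-coinvariants form a connected graded Hopf algebra $R$ in $\YD H$, under the adjoint action and the left coaction. The original Hopf algebra is the bosonisation $R\#H$.

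Let $\sigma_i$ denote $\sigma$ acting in positions $i,i+1$ of $V^{\otimes n}$. We set
\[
\Lambda(V):=\mathcal T(V)/\langle\im(\id+\sigma)\rangle,\qquad
\Alt^n(V):=\bigcap_{i=1}^{n-1}\ker(\id+\sigma_i)\subseteq V^{\otimes n}.
\]
Applying $\sigma_i$ to a tensor changes its class in $\Lambda(V)$ by a sign. Hence, for $V\in\YD H$, the graded algebra $\Lambda(V)$ is commutative in $\YD H$.

The next lemma is a form of a result of Gra\~na~\cite{Grana}.

\begin{lemma}\label{lem:sum}
Let $(V,\tau)$ be a braided vector space, with $V=V_-\oplus V_+$ and $\tau(V_a\otimes V_b)=V_b\otimes V_a$ for $a,b\in\{+,-\}$. The multiplication map $\fB(V_-)\otimes\fB(V_+)\to\fB(V)$ is injective. It is bijective if and only if $\tau^2=\id$ on $V_+\otimes V_-$, and in that case $x-\tau(x)$ is a relation for all $x\in V_+\otimes V_-$.
\end{lemma}

\begin{proof}
The component of the symmetriser from $V_-^{\otimes p}\otimes V_+^{\otimes r}$ to itself is the tensor product of the symmetrisers of $V_-$ and $V_+$. This gives injectivity. The mixed relations of degree two are the elements $x-\tau(x)$, with $x\in V_+\otimes V_-$ fixed by $\tau^2$. So the map is surjective in degree two exactly when every $x$ is fixed. In that case these relations allow every word to be reordered.
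\end{proof}

\subsection{Quantum homogeneous spaces}\label{sec:Tak}

Let $\pi\colon A\to H$ be a surjective Hopf algebra map, with $H$ cosemisimple, and let
\[
B:=\{f\in A\mid f_{(1)}\otimes\pi(f_{(2)})=f\otimes1\}.
\]
Then $\Delta(B)\subseteq A\otimes B$, and $\pi$ restricts to $\e$ on $B$. The following facts can be found in \cite{Takeuchi,MS} and \cite[\S2]{KOS}. The algebra $A$ is faithfully flat as a left and as a right $B$-module, and $\ker\pi=B^+A=AB^+$. By a \emph{covariant left $B$-module} we mean a left $B$-module in the category of left $A$-comodules. The functors
\[
\Phi(\mathcal F):=\mathcal F/B^+\mathcal F,\qquad \Psi(Z):=A\cten Z
\]
give \emph{Takeuchi's equivalence} between covariant left $B$-modules and left $H$-comodules. The isomorphism $\Phi\Psi(Z)\simeq Z$ is induced by $\e\otimes\id$. Finally, $\Psi(Z)$ is a $B$-bimodule by multiplication in the first factor, and $\Psi(Z)\otimes_B\Psi(Z')\simeq\Psi(Z\otimes Z')$ by $(x\otimes z)\otimes(x'\otimes z')\mapsto xx'\otimes z\otimes z'$.

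\subsection{Differential calculi}

Let $(\Omega^1_u,\exd_u)$ be the universal first-order calculus over $B$. We identify $\Phi(\Omega^1_u)$ with $B^+$ by $f\exd_ug\mapsto\e(f)g^+$. A covariant first-order calculus $\Omega^1=\Omega^1_u/\mathcal N$ is determined by its \emph{ideal} $\Phi(\mathcal N)\subseteq B^+$. Its \emph{maximal prolongation} is the quotient of $\mathcal T_B(\Omega^1)$ by the ideal generated by $\delta(\mathcal N)$, where
\[
\delta\colon\Omega^1_u\to\Omega^1\otimes_B\Omega^1,\qquad f\exd_ug\mapsto\exd f\otimes\exd g .
\]
It is a dg-algebra, and is universal among the dg-algebras receiving a map from $B$ for which the relations $\mathcal N$ hold; see \cite[\S2.5]{MMF2}.

\subsection{Braided Hochschild homology}

Let $B$ be a commutative algebra in $\YD A$, and put $C_n:=B^{\otimes(n+1)}$, with factors numbered from $0$ to $n$. Let $t:=c_{B^{\otimes n},B}\colon C_n\to C_n$ be the map braiding the last factor to the front. For $i<n$, let $d_i\colon C_n\to C_{n-1}$ multiply the factors $i$ and $i+1$, and let $d_n:=d_0\circ t$. The \emph{braided Hochschild homology} $\HH_\bullet(B)$ is the homology of $C_\bullet$ with respect to
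\[
\hb:=\sum_{i=0}^n(-1)^id_i .
\]
This is the complex of \cite[\S3.1]{HaKr}, with the identity as ribbon automorphism. With $s(x):=1\otimes x$, \emph{Connes' operator} is
\[
\cB:=\big(\id+(-1)^{n}t\big)\circ s\circ\sum_{j=0}^n(-1)^{nj}t^j\colon C_n\to C_{n+1}.
\]
As for any paracyclic object~\cite{GJ}, we have $\hb\cB+\cB\hb=\id-t^{n+1}$. Since $t^{n+1}$ need not be the identity, we state the compatibility of $\cB$ with $\exd$ at the level of chains.

\section{Differential forms and Hochschild homology from quantum principal bundles}\label{sec:general}

Throughout this section $A$, $H$, and $B$ are as in \S\ref{sec:Tak}. The adjoint action
\[
a\tr f:=a_{(1)}fS(a_{(2)})
\]
preserves $B$ and $B^+$. Together with the coproduct it makes $B$ an algebra in $\YD A$. This algebra is commutative, since $(f_{(1)}\tr g)f_{(2)}=fg$.

\subsection{The tangent cone}

Set $\gr B:=\bigoplus_n(B^+)^n/(B^+)^{n+1}$ and $V:=B^+/(B^+)^2$. For $f\in B$, we write $[f]$ for the class of $f^+$ in $V$.

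\begin{prop}\label{prop:cone}
The formulae $\pi(a)\cdot[f]=[a\tr f]$ and $[f]\mapsto\pi(f_{(1)})\otimes[f_{(2)}]$ make $V$ an object of $\YD H$. Moreover, $\gr B$ is a connected graded Hopf algebra in $\YD H$ generated by $V$, and so it surjects onto $\fB(V,\sigma)$.
\end{prop}

\begin{proof}
Since $I:=\ker\pi$ is a Hopf ideal, $\bigoplus_nI^n/I^{n+1}$ is a graded Hopf algebra with degree zero part $H$. From $I=B^+A=AB^+$ we get $I^n=(B^+)^nA$. Flatness then gives isomorphisms of right $H$-comodules
\[
I^n/I^{n+1}\simeq(\gr B)_n\otimes_BA\simeq(\gr B)_n\otimes H .
\]
Hence the algebra of right coinvariants is $\gr B$. Its adjoint action and left coaction are given in degree one by the stated formulae.
\end{proof}

\subsection{The braided de Rham complex}

We define
\[
\Omega^\bullet:=\Psi(\Lambda(V)),\qquad \exd f:=f_{(1)}\otimes[f_{(2)}]\in\Omega^1,\quad\text{for } f\in B=\Omega^0 .
\]
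The product of $\Omega^\bullet$ is inherited from the tensor product algebra $A\otimes\Lambda(V)$. We let $A$ act by
\begin{equation}\label{eq:ind}
a\tr(x\otimes z):=a_{(1)}xS(a_{(3)})\otimes\pi(a_{(2)})\cdot z,
\end{equation}
where the summation in $x\otimes z$ is suppressed.

\begin{thm}\label{th:dR}
\begin{enumerate}
\item[(a)] The pair $(\Omega^1,\exd)$ is the covariant calculus with ideal $(B^+)^2$, and $\Omega^\bullet$ is its maximal prolongation.
\item[(b)] The complex $\Omega^\bullet$ is a commutative dg-algebra in $\YD A$.
\item[(c)] If $\Gamma^\bullet$ is a commutative dg-algebra in $\YD A$, then every algebra morphism $B\to\Gamma^0$ in $\YD A$ extends uniquely to a morphism of dg-algebras $\Omega^\bullet\to\Gamma^\bullet$.
\end{enumerate}
\end{thm}

\begin{proof}
The Yetter--Drinfeld condition for $\Lambda(V)$ shows that \eqref{eq:ind} preserves the cotensor product. It is immediate from the formula that $\Omega^\bullet$ is then an algebra in $\YD A$, and that $\exd\colon B\to\Omega^1$ is a morphism. For $\omega=x\otimes z\in\Omega^p$ and $\eta=x'\otimes z'\in\Omega^r$, we have
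\begin{align*}
(\omega_{(-1)}\tr\eta)\wedge\omega_{(0)}
&=x_{(1)}x'S(x_{(3)})x_{(4)}\otimes(\pi(x_{(2)})\cdot z')\wedge z\\
&=xx'\otimes(z_{(-1)}\cdot z')\wedge z_{(0)}=(-1)^{pr}\omega\wedge\eta .
\end{align*}
Thus $\Omega^\bullet$ is commutative.

The identity $[fg]=[f]\e(g)+\e(f)[g]$ shows that $\exd$ is a derivation. The induced map $\Omega^1_u\to\Omega^1$ corresponds under $\Phi$ to the quotient map $B^+\to V$. It is therefore surjective, and its kernel $\mathcal N$ satisfies $\Phi(\mathcal N)=(B^+)^2$. Consider the colinear map $r\colon B\otimes B\to\Omega^1_u$ given by
\[
r(f,g):=(\exd_uf)g-(f_{(1)}\tr g)\exd_uf_{(2)}=\exd_u(fg)-f\exd_ug-(f_{(1)}\tr g)\exd_uf_{(2)}.
\]
By commutativity it takes values in $\mathcal N$. The class of $r(f,g)$ in $\Phi(\Omega^1_u)=B^+$ is
\[
(fg)^+-\e(f)g^+-\e(g)f^+=f^+g^+ .
\]
By Takeuchi's equivalence, these elements generate $\mathcal N$ as a left $B$-module.

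The restriction of $\delta$ to $\mathcal N$ is colinear and left $B$-linear, and
\[
\delta(r(f,g))=-\exd f\otimes\exd g-\exd(f_{(1)}\tr g)\otimes\exd f_{(2)} .
\]
The class of this element in $\Phi(\Omega^1\otimes_B\Omega^1)=V\otimes V$ is $-(\id+\sigma)([f]\otimes[g])$. Hence $\delta(\mathcal N)=\Psi(\im(\id+\sigma))$. As $\Psi$ is exact and monoidal, this proves~(a).

It follows that $\Omega^\bullet$ is a dg-algebra generated by $B$. Its differential is a morphism in $\YD A$ because this is so in degree zero, which completes the proof of~(b). Finally, commutativity of $\Gamma^\bullet$ forces the relations $r(f,g)$ to hold in it. So (c) follows from~(a).
\end{proof}

\subsection{The comparison map}

Let $\mu_n\colon C_n\to\Omega^n$ be the map defined in the introduction. It is a left $B$-linear morphism in $\YD A$.

\begin{thm}\label{th:mu}
\begin{enumerate}
\item[(a)] It holds that $\mu\circ\hb=0$ and $\mu\circ\cB=\exd\circ\mu$.
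\item[(b)] The differential $\hb$ is left $B$-linear, and $\HH_n(B)\simeq\Psi(\Tor_n^B)$.
\item[(c)] Under this isomorphism, $\mu_n$ is the image under $\Psi$ of the map $\Tor^B_n\to\Lambda^n(V)$ given on the bar complex by
\[
\bar\mu_n(f_1\otimes\dots\otimes f_n)=\tfrac1{n!}\,[f_1]\wedge\dots\wedge[f_n].
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $x=f_0\otimes\dots\otimes f_n$ and $\omega=\mu_{n-1}(f_0\otimes\dots\otimes f_{n-1})$. The Leibniz rule gives
\[
\sum_{i<n}(-1)^i\mu_{n-1}(d_ix)=(-1)^{n-1}\omega f_n .
\]
Colinearity and commutativity give $\mu_{n-1}(d_nx)=(\omega_{(-1)}\tr f_n)\omega_{(0)}=\omega f_n$. Hence $\mu\hb=0$.

Put $D(x):=\exd f_0\wedge\dots\wedge\exd f_n$. Naturality of the braiding and commutativity of $\Omega^\bullet$ imply $D\circ t=(-1)^nD$. We have $\mu_{n+1}\circ s=D/(n+1)!$. Also $\mu_{n+1}\circ t\circ s=0$, since $ts(x)$ has the unit in position~$1$. Therefore $\mu_{n+1}\cB=D/n!=\exd\mu_n$.

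(b) The faces $d_i$ with $i<n$ are clearly left $B$-linear. For $y\in B^{\otimes(n-1)}$, commutativity of $B$ gives
\[
d_n(f_0\otimes y\otimes f_n)=f_0\,(y_{(-1)}\tr f_n)\otimes y_{(0)},
\]
so the last face is left $B$-linear as well. Now $\Phi(C_n)=B^{\otimes n}$, and $\Phi(d_0)$ applies $\e$ to the first factor. Since $\e(a\tr f)=\e(a)\e(f)$, the map $\Phi(d_n)$ applies $\e$ to the last factor. Thus $\Phi(C_\bullet)$ is the bar complex of the augmented algebra $B$, with its diagonal $H$-coaction. The claim follows because $\Phi$ is an equivalence.

(c) This holds because $(\e\otimes\id)(\exd f)=[f]$.
\end{proof}

\section{The Hochschild homology of the quantum flag manifolds}\label{sec:flags}

In this section we prove Theorem~\ref{th:all}. We first treat the two opposite parabolic subgroups separately, and then compare $B$ with the braided tensor product of the resulting Nichols algebras.

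\subsection{Preliminaries on Drinfeld--Jimbo quantum groups}

We refer to \cite{Jantzen,KS} for this material. Let $\fg$ be a complex simple Lie algebra, with weight lattice $\mathcal P$ and Weyl group $W$. Write $w\cdot0=w\rho-\rho$. Let $q\in\bC^\times$ not be a root of unity, and let $U=U_q(\fg)$, with coproduct
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\]
We use the triangular decomposition $U=U^-U^0U^+$, the weight spaces $U^\pm_{\pm\nu}$, and the Borel subalgebras $U^{\geq}=U^+U^0$ and $U^{\leq}=U^-U^0$. The Hopf algebra $A=\cO_q(G)\subseteq U^*$ is spanned by the matrix coefficients of the finite-dimensional modules of type~1. It separates the points of $U$.

Fix a proper subset $S$ of the simple roots. Let $U_L=U_q(\mathfrak l_S)$ be generated by $U^0$ and the $E_j,F_j$ with $j\in S$, and put $U_L^\geq=U_L\cap U^\geq$ and $U_L^\leq=U_L\cap U^\leq$. The image $H=\cO_q(L_S)$ of $A$ in $U_L^*$ is cosemisimple, and $B=\cO_q(G/L_S)$ is the associated quantum homogeneous space. We turn left $H$-comodules into left $U_L$-modules using the antipode. A finite-dimensional comodule is determined by its character.

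Let $\deg$ be the additive function on the root lattice equal to $0$ on the simple roots in $S$ and to $1$ on the others. Let $\fu$ be the sum of the root spaces of positive degree, and $m:=\dim\fu$. The flag manifold is \emph{irreducible} exactly when every root of $\fu$ has degree one. For $w\in W^S$, the weight $-w\cdot0$ is a sum of $\ell(w)$ distinct roots of $\fu$, and for the longest element of $W^S$ it is the sum of all $m$ of them~\cite{Kostant}. We set
\[
M_n:=\bigoplus_{w\in W^S,\ \ell(w)=n}M(w\cdot0).
\]

Let $U_+$, respectively $U_-$, be the Hopf subalgebra generated by $U_L$ and all the $E_i$, respectively all the $F_i$. We need the following theorem of Heckenberger and Kolb, which is valid for every $q$ that is not a root of unity.

\begin{thm}[{\cite[\S3.4]{HKBGG}}]\label{th:BGG}
The trivial $U$-module has a resolution whose term of degree $n$ is the generalised Verma module $U\otimes_{U_+}M_n$.
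\end{thm}

\subsection{The parabolic Nichols algebras}

The Hopf algebra $U_\pm$ is non-negatively graded by $\pm\deg$, has degree zero part $U_L$, and is generated in degrees zero and one. Let $A_\pm$ be the image of $A$ in $(U_\pm)^*$. Matrix coefficients of weight vectors are homogeneous, so $A_\pm$ is a graded Hopf algebra with degree zero part $H$. Hence $A_\pm=R_\pm\#H$, where
\[
R_\pm=\{r\in A_\pm\mid r(ul)=r(u)\e(l)\text{ for all }u\in U_\pm,\ l\in U_L\}.
\]
Let $V_\pm\in\YD H$ be the degree one part of $R_\pm$. The first assertion below is known in an equivalent form~\cite{Grabowski}, and the second is a quantum version of Kostant's theorem.

\begin{prop}\label{prop:parabolic}
We have $R_\pm=\fB(V_\pm)$. As $H$-comodules,
\[
\Tor_n^{R_+}\simeq M_n,\qquad \Tor_n^{R_-}\simeq M_n^*,
\]
and the summand indexed by $w$ has internal degree $-\deg(w\cdot0)$.
\end{prop}

\begin{proof}
The map exchanging $E_i$ with $F_i$ and $K_i$ with $K_i^{-1}$ is an algebra automorphism and a coalgebra anti-automorphism of $U$. It identifies $R_-$ with $R_+^{\mathrm{op}}$ and negates weights. So it is enough to compute Tor for $R_+$.

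Write $p$ for each of the projections $U_+\to U_L$ and $U^\leq\to U_L^\leq$ onto degree zero. By the PBW theorem,
\[
Q:=U_+\otimes_{U_L}\bC=U^\geq\otimes_{U_L^\geq}\bC
\]
has the character of the symmetric algebra of $\fu$. We claim that $R_+$ is its full graded dual. Indeed, every element of $Q$ is represented by some $u\in U_+$ with $u_{(1)}\otimes p(u_{(2)})=u\otimes1$. If $R_+$ annihilates $u$, then $(rh)(u)=r(u)\e(h)=0$ for all $r\in R_+$ and $h\in H$. So $A$ annihilates $u$, and $u=0$. The graded pieces of $Q$ are finite-dimensional, and the claim follows.

Now consider the subalgebra
\[
N:=\{y\in U^\leq\mid y_{(1)}\otimes p(y_{(2)})=y\otimes1\}.
\]
Multiplication gives $U^\leq\simeq N\otimes U_L^\leq$, so $N$ has the character of the graded dual of~$Q$. The Drinfeld pairing $U^\leq\times U^\geq\to\bC$ is non-degenerate, and satisfies
\[
\langle y,xx'\rangle=\langle y_{(1)},x\rangle\langle y_{(2)},x'\rangle,\qquad
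\langle yy',x\rangle=\langle y,x_{(2)}\rangle\langle y',x_{(1)}\rangle .
\]
For $l\in U_L^\geq$ we have $\langle y,l\rangle=\langle p(y),l\rangle$. Hence $\langle y,xl\rangle=\langle y,x\rangle\e(l)$ whenever $y\in N$. Thus the pairing embeds $N^{\mathrm{op}}$ in $R_+$, preserving weights. Comparing characters, we see that this is an isomorphism.

As a left $N$-module, $U\otimes_{U_+}M_n=N\otimes M_n$. So Theorem~\ref{th:BGG} gives a free resolution of $\bC$ over $N$. The differential sends $1\otimes M(w\cdot0)$ into $N^+\otimes M_{n-1}$, because it is $U_L$-linear, preserves weights, and $M(w\cdot0)$ does not occur in $M_{n-1}$. The resolution is therefore minimal. It follows that $\Tor_n^{R_+}$ has the character of $M_n$, and hence is isomorphic to it. The internal degree can be read from the weights.

The elements of length one in $W^S$ are the $s_i$ with $i\notin S$. So $\Tor_1^{R_\pm}$ lies in degree one, which means that $R_\pm$ is generated by $V_\pm$. If $r\in R_\pm$ is primitive of degree $n\geq2$, then its coproduct in $A_\pm$ is $r\otimes1+r_{(-1)}\otimes r_{(0)}$. Thus $r$ vanishes on $(U_\pm)_1(U_\pm)_{n-1}=(U_\pm)_n$, and so $r=0$. Hence $R_\pm=\fB(V_\pm)$.
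\end{proof}

\subsection{Restriction to the big cell}

Consider the subalgebras
\[
A':=A_-\cten A_+,\qquad B':=A_-\cten R_+
\]
of $A_-\otimes A_+$, and the algebra map
\[
j\colon A\to A',\qquad a\mapsto a_{(1)}|_{U_-}\otimes a_{(2)}|_{U_+}.
\]
It is left $H$-colinear, and sends $B$ into $B'$.

Since $A_-=R_-\#H$, for any left $H$-comodule $Z$ the map $r\otimes z\mapsto rz_{(-1)}\otimes z_{(0)}$ is an isomorphism $R_-\otimes Z\to A_-\cten Z$. Taking $Z=R_+$ identifies $B'$ with the braided tensor product algebra $R_-\otimes R_+$, whose product is
\begin{equation}\label{eq:Bprime}
(r\otimes z)(r'\otimes z')=r(z_{(-1)}\cdot r')\otimes z_{(0)}z'.
\end{equation}
Taking $Z=A_+=R_+\#H$ shows that multiplication is a bijection $B'\otimes H\to A'$, where $H$ is embedded by its coproduct. Thus $A'$ is a free left $B'$-module, and $\bC\otimes_{B'}A'\simeq H$. The corresponding algebra map $A'\to H$ is $\e\otimes\pi$, whose composite with $j$ is $\pi$.

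By the triangular decomposition, multiplication gives $U_-\otimes_{U_L}U_+\simeq U$. Elements of the cotensor product $A'$ are $U_L$-balanced functionals, and the multiplication map $U_-\otimes U_+\to U$ is a coalgebra map. So we may regard $A'$ as a subalgebra of $U^*$, and then $j$ becomes the inclusion.

\begin{lemma}\label{lem:Ore}
There exist a subalgebra $\widehat A\subseteq U^*$ containing $A'$, and an element $a\in A$ invertible in $\widehat A$, such that $\widehat A=\bigcup_{n\geq0}Aa^{-n}$.
\end{lemma}

\begin{proof}
For $\varphi\in(U^-_{-\nu})^*$, $\psi\in(U^+_{\nu'})^*$, and $\lambda\in\mathcal P$, define $\langle\varphi|\lambda|\psi\rangle\in U^*$ by
\[
yK_\gamma x\mapsto\varphi(y)\,q^{(\lambda,\gamma)}\,\psi(x),\qquad y\in U^-,\ x\in U^+,
\]
where $\varphi$ and $\psi$ are extended by zero on the other weight spaces. Let $\widehat A$ be the span of these functionals. It contains $A'$, since $U^\pm$ acts on a finite-dimensional module through finitely many weight spaces.

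Let $a:=\langle\e|\rho|\e\rangle$, which is the highest weight matrix coefficient of the simple module of highest weight $\rho$. Its inverse is $\langle\e|{-\rho}|\e\rangle$. For $x\in U^+_{\nu'}$ and $y\in U^-_{-\nu}$, the extreme terms of $\Delta(x)$ are $1\otimes x$ and $x\otimes K_{\nu'}$, and those of $\Delta(y)$ are $y\otimes1$ and $K_{-\nu}\otimes y$. Only these terms contribute to the following products:
\begin{gather*}
a\,\langle\varphi|\lambda|\psi\rangle=q^{-(\rho,\nu)}\langle\varphi|\lambda+\rho|\psi\rangle,\qquad
\langle\varphi|\lambda|\psi\rangle\,a=q^{(\rho,\nu')}\langle\varphi|\lambda+\rho|\psi\rangle,\\
\langle\varphi|\lambda|\e\rangle\,\langle\e|\lambda'|\psi\rangle=\langle\varphi|\lambda+\lambda'|\psi\rangle .
\end{gather*}

Let $v_\lambda$ be a highest weight vector of the simple module of highest weight $\lambda$. For $\lambda$ sufficiently dominant, $y\mapsto yv_\lambda$ is injective on $U^-_{-\nu}$. Then $\langle\varphi|\lambda|\e\rangle$ is a matrix coefficient of $v_\lambda$, and so lies in $A$. Using the dual module in the same way, $\langle\e|\lambda'|\psi\rangle\in A$ for $\lambda'$ sufficiently dominant.

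The product formulae now show that $\widehat A$ is stable under left and right multiplication by $a^{\pm1}$, and that
\[
\widehat A=\bigcup_n Aa^{-n}=\bigcup_n a^{-n}A .
\]
It is a subalgebra because $(a^{-n}A)(Aa^{-k})\subseteq a^{-n}Aa^{-k}\subseteq\widehat A$.
\end{proof}

\begin{prop}\label{prop:Tor}
The map $j\colon B\to B'$ induces an isomorphism $\Tor_\bullet^B\simeq\Tor_\bullet^{B'}$.
\end{prop}

\begin{proof}
The algebras $A$ and $A'$ are flat left modules over $B$ and $B'$, and $\bC\otimes_BA=H=\bC\otimes_{B'}A'$. Change of rings gives isomorphisms
\[
\Tor^B_\bullet\simeq\Tor_\bullet^A(H,\bC),\qquad \Tor^{B'}_\bullet\simeq\Tor_\bullet^{A'}(H,\bC),
\]
which are compatible with $j$.

Let $D$ be either $A$ or $A'$. By Lemma~\ref{lem:Ore}, $\widehat A$ is the increasing union of the free left $D$-modules $Da^{-n}$. It is therefore flat over $D$, and $H\otimes_D\widehat A$ is the direct limit of $H$ under right multiplication by $\pi(a)$. In particular, the natural map $H\otimes_A\widehat A\to H\otimes_{A'}\widehat A$ is bijective.

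Evaluation at $1\in U$ makes $\bC$ a left $\widehat A$-module. Choose a free resolution $F_\bullet$ of it. This is a flat resolution over both $A$ and $A'$, and $H\otimes_AF_\bullet=H\otimes_{A'}F_\bullet$. Taking homology proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:all}}\label{sec:proofall}

(a) We apply Stallings' argument~\cite{Stallings}. For any augmented algebra $D$ we have $\Tor_1^D=D^+/(D^+)^2$. For $n\geq2$, Hopf's formula for $\Tor_2$ gives a natural isomorphism
\[
(D^+)^n/(D^+)^{n+1}\simeq\operatorname{coker}\big(\Tor_2^D\to\Tor_2^{D/(D^+)^n}\big).
\]
By Proposition~\ref{prop:Tor} and induction on $n$, the map $j$ induces isomorphisms $B/(B^+)^n\simeq B'/(B'^+)^n$. The graded algebra $B'$ is generated in degree one, so we obtain an isomorphism of graded $H$-comodule algebras
\[
\gr B\simeq B'=\fB(V_-)\otimes\fB(V_+).
\]
In degree one, its components are induced by the restriction maps $B\to R_\pm$. These come from Hopf algebra maps $A\to A_\pm$ lying over $H$, so they respect the adjoint actions and the coactions. Hence
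\[
V=V_-\oplus V_+\qquad\text{in }\YD H .
\]
By Proposition~\ref{prop:cone}, $\gr B$ surjects onto $\fB(V)$. By Lemma~\ref{lem:sum}, each homogeneous component of $\fB(V)$ is at least as large as that of $B'$. So $\gr B=\fB(V)$, and the same lemma shows that
\begin{equation}\label{eq:mixed}
\sigma^2=\id\qquad\text{on }V_+\otimes V_-\text{, and hence on }V_-\otimes V_+ .
\end{equation}

(b) The bar resolution of $\bC$ over $R_\pm$ is a complex of $R_\pm$-modules in $\YD H$, with terms $R_\pm\otimes X_\pm$. The tensor product of the two resolutions is a resolution of $\bC$ by $B'$-modules, with action given by formula~\eqref{eq:Bprime}. Its terms are free, since the braiding identifies $R_-\otimes X_-\otimes R_+\otimes X_+$ with $B'\otimes X_-\otimes X_+$. Applying $\bC\otimes_{B'}-$ leaves the tensor product of the two bar complexes. Hence, compatibly with internal degrees,
\begin{equation}\label{eq:Kunneth}
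\Tor_n^{B'}\simeq\bigoplus_{p+r=n}\Tor_p^{R_-}\otimes\Tor_r^{R_+}\simeq\bigoplus_{p+r=n}M_p^*\otimes M_r .
\end{equation}
The formula for $\HH_n(B)$ now follows from Theorem~\ref{th:mu} and Proposition~\ref{prop:Tor}. The last assertion holds because $M_m$ is one-dimensional and $M_n=0$ for $n>m$. \qed

\begin{example}
For the full quantum flag manifold of $SU_3$, the modules $M_0,\dots,M_3$ have dimensions $1,2,2,1$. So $\HH_0(B),\dots,\HH_6(B)$ have ranks $1,4,8,10,8,4,1$.
\end{example}

\section{The irreducible quantum flag manifolds}\label{sec:irr}

\subsection{The Heckenberger--Kolb calculus}

Suppose that $B$ is irreducible. By \cite[Theorem~7.2]{HK} and \cite[\S3]{HKdR}, there are exactly two irreducible finite-dimensional covariant first-order calculi $\Omega^{(1,0)}$ and $\Omega^{(0,1)}$ over $B$. Their direct sum is a calculus, its image under $\Phi$ has dimension $2m$, and $B^+$ acts trivially on this image from the right. The \emph{Heckenberger--Kolb de Rham complex} is the maximal prolongation of this direct sum.

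\begin{proof}[Proof of Theorem~\ref{th:HKR}(a)]
Since the right action of $B^+$ is trivial, the ideal of $\Omega^{(1,0)}\oplus\Omega^{(0,1)}$ contains $(B^+)^2$. The comodules $V_\pm$ have as weights the roots of $\fu$, or their negatives, each with multiplicity one. So $\dim V=2m$, and the ideal is equal to $(B^+)^2$. The result now follows from Theorem~\ref{th:dR}.
\end{proof}

The comodules $V_+$ and $V_-$ are simple and non-isomorphic, so they are the cotangent spaces of the two irreducible calculi. The Dolbeault bigrading is described by the next lemma.

\begin{lemma}\label{lem:bigrading}
Multiplication is an isomorphism $\Lambda(V_-)\otimes\Lambda(V_+)\to\Lambda(V)$.
\end{lemma}

\begin{proof}
Give the left-hand side the product \eqref{eq:Bprime}, multiplied by the sign $(-1)^{|z||r'|}$. This algebra is presented by the relations of $\Lambda(V_\pm)$ together with $(\id+\sigma)(V_+\otimes V_-)$. By \eqref{eq:mixed}, the latter space equals $(\id+\sigma)(V_-\otimes V_+)$. These are exactly the relations of $\Lambda(V)$.
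\end{proof}

\subsection{The Hochschild--Kostant--Rosenberg theorem}

For any quantum flag manifold, $\bar\mu_n$ factors through the bar complex of $B'$, since $[f]$ is the degree one component of $j(f)$. On that complex it vanishes outside internal degree~$n$.

\begin{proof}[Proof of Theorem~\ref{th:HKR}(c)]
If $B$ is not irreducible, then some root of $\fu$ has degree greater than one. By Proposition~\ref{prop:parabolic} and \eqref{eq:Kunneth}, the space $\Tor_{2m}^{B'}$ then lies in internal degree greater than $2m$. So $\bar\mu_{2m}$ vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:HKR}(b)]
The identity $\mu\cB=\exd\mu$ is Theorem~\ref{th:mu}(a). It remains to show that $\bar\mu_n\colon\Tor_n^{B'}\to\Lambda^n(V)$ is bijective.

As $B$ is irreducible, $-\deg(w\cdot0)=\ell(w)$ for all $w\in W^S$. Hence $\Tor_n^{R_\pm}$ and $\Tor_n^{B'}$ lie in internal degree $n$. In other words, the three Nichols algebras are Koszul. In internal degree $n$, the normalised bar complex has no terms above homological degree $n$, where it is $V^{\otimes n}$. The cycles there are the tensors killed by multiplication of each pair of adjacent factors. Since the quadratic relations of a Nichols algebra are $\ker(\id+\sigma)$, we get
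\[
\Tor^{B'}_n=\Alt^n(V),\qquad\Tor_n^{R_\pm}=\Alt^n(V_\pm).
\]
Under this identification, $n!\,\bar\mu_n$ is the restriction of the quotient map $V^{\otimes n}\to\Lambda^n(V)$.

We first show that $\Alt^n(V_\pm)\to\Lambda^n(V_\pm)$ is bijective. For $q>0$, the Hopf algebra $H$ has a compact real form~\cite{KS}. So $V_\pm$ carries an invariant inner product, and the product inner product on $V_\pm\otimes V_\pm$ is invariant. The weight spaces of the simple comodule $V_\pm$ are one-dimensional, which implies that $V_\pm\otimes V_\pm$ is multiplicity-free. Its simple summands are therefore mutually orthogonal, and $\sigma$ acts on each by a scalar. Thus $\ker(\id+\sigma)=\im(\id+\sigma)^\perp$, and in $V_\pm^{\otimes n}$ we have
\[
\Alt^n(V_\pm)=\Big(\sum_i\im(\id+\sigma_i)\Big)^\perp .
\]
This is a complement to the kernel of the quotient map, as required.

Now let $x\in\Alt^n(V)$ have degree $p$ in $V_-$ and degree $r=n-p$ in $V_+$. Write $x=\sum_ex_e$, where $e$ runs over the $\binom np$ orderings of the signs, and let $x_0$ be the component in $V_-^{\otimes p}\otimes V_+^{\otimes r}$. The equations $\sigma_ix=-x$ say that $x_{s_ie}=-\sigma_ix_e$. It follows that $x_0$ determines $x$, that $x_0\in\Alt^p(V_-)\otimes\Alt^r(V_+)$, and that all the $x_e$ have the same class in $\Lambda^n(V)$. So $x\mapsto x_0$ defines an injection
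\[
\Alt^n(V)\to\bigoplus_{p+r=n}\Alt^p(V_-)\otimes\Alt^r(V_+),
\]
which is bijective by \eqref{eq:Kunneth} and a comparison of dimensions. The class of $x$ in $\Lambda^n(V)$ is $\binom np$ times that of $x_0$. The previous paragraph and Lemma~\ref{lem:bigrading} now show that $\bar\mu_n$ is bijective. By Theorem~\ref{th:mu}, so is $\mu_n\colon\HH_n(B)\to\Omega^n$.
\end{proof}

\begin{example}
Let $A=\cO_q(SU_2)$, with generators $a,b,c,d$ satisfying $ab=qba$, $ac=qca$, and $ad-qbc=1$, together with the other standard relations. Let $H=\bC[z^{\pm1}]$ with $z=\pi(a)$, so that $B$ is the Podle\'s sphere. The space $V$ has basis $x=[ab]$ and $y=[cd]$. These have comodule degrees $z^2$ and $z^{-2}$, and $z$ acts on both by $q$. Hence $\sigma(x\otimes v)=q^2v\otimes x$ and $\sigma(y\otimes v)=q^{-2}v\otimes y$, for all $v\in V$. The tangent cone is the quantum plane $xy=q^2yx$, and $\Lambda(V)$ has the familiar relations
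\[
x\wedge x=y\wedge y=0,\qquad x\wedge y=-q^2\,y\wedge x .
\]
The braided Hochschild homology is $B$, $\Omega^{(1,0)}\oplus\Omega^{(0,1)}$, and $\Omega^{(1,1)}$, in degrees $0$, $1$, and $2$.
\end{example}

\subsection{A Nichols algebra presentation of the full double complex}

Finally, we return to the question of~\cite{KOS} in its literal form. Note that $\Psi(\Lambda(V_\pm))$ is the maximal prolongation of the calculus $\Psi(V_\pm)$. Indeed, by the proof of Theorem~\ref{th:dR}, any further quadratic relations form a comodule image of $V_\mp$ in $\Lambda^2(V_\pm)$, and this is zero by weights. So for a quantum Grassmannian, \cite[Theorem~1.1]{KOS} provides $H$-colinear braidings $\tau_\pm$ on $V_\pm$ such that $\fB(V_\pm,-\tau_\pm)=\Lambda(V_\pm)$.

\begin{cor}\label{cor:Gr}
Let $B$ be a quantum Grassmannian. Define $\tau$ on $V\otimes V$ to be $\tau_\pm$ on $V_\pm\otimes V_\pm$, and $\sigma$ on $V_\pm\otimes V_\mp$. Then $\tau$ is an $H$-colinear braiding, and the Heckenberger--Kolb double complex is
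\[
\Omega^{(\bullet,\bullet)}=A\cten\fB(V,-\tau).
\]
\end{cor}

\begin{proof}
The Yetter--Drinfeld braiding is natural in its first argument with respect to all $H$-colinear maps. Applied to $\tau_\pm$, this is the braid relation for $\tau$ on $V_\pm\otimes V_\pm\otimes V_\mp$. By \eqref{eq:mixed}, the two mixed components of $\tau$ are inverse to each other. Composing with them gives the braid relation on the remaining mixed summands of $V^{\otimes3}$. So $\tau$ is a braiding.

By Lemma~\ref{lem:sum}, the algebra $\fB(V,-\tau)$ is $\Lambda(V_-)\otimes\Lambda(V_+)$ as a graded vector space, and $x+\sigma(x)$ is a relation in it for every $x\in V_+\otimes V_-$. Thus $\Lambda(V)$ surjects onto $\fB(V,-\tau)$, and Lemma~\ref{lem:bigrading} shows that this surjection is an isomorphism. The result follows from Theorem~\ref{th:HKR}(a).
\end{proof}

\end{document}
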